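\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\med}{median}
\def\hat{\widehat}
\def\tilde{\widetilde}

\title{Sharp thresholds for efficient functional estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of integral functionals of two densities on $\R^d$, such as the Kullback--Leibler and R\'enyi divergences, when the densities may approach zero and have unbounded support. Berrett and Samworth obtained an efficient estimator under relative smoothness $\beta>d/2$, or $\beta>d/4$ when $d\le3$. We construct an estimator that is efficient for $\beta>d/4$ in every dimension. The result holds over larger classes of bounded densities, defined by a single integrability condition with exponent $\lambda>1/2$. It needs no moment assumptions, only three derivatives of the integrand, and no knowledge of $\beta$ or $\lambda$. Neither threshold can be lowered. More generally, for all $\beta>0$ and $\lambda\in(0,1)$, the minimax root mean squared error for these divergences, from two samples of size $n$, is $n^{-\min\{1/2,\,4\beta/(4\beta+d),\,\lambda\}+o(1)}$.
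\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ be independent random samples from densities $f$ and $g$ on $\R^d$. Our subject is the estimation of
\begin{equation}\label{Eq:T}
T=T(f,g):=\int_\X f(x)\,\phi\bigl(f(x),g(x)\bigr)\,dx,\qquad \X:=\{x:f(x)>0,\ g(x)>0\},
\end{equation}
for a known function $\phi$. The choice $\phi(u,v)=\log(u/v)$ gives the Kullback--Leibler divergence, and $\phi(u,v)=(u/v)^{\kappa-1}$ gives the integral that defines the R\'enyi divergence of order $\kappa$. These are standard measures of discrepancy in two-sample testing and information theory. Entropies arise from the one-sample version of~\eqref{Eq:T}.

The classical theory treats $\beta$-smooth densities on a known compact set, bounded away from any singularity of the integrand. There the optimal rate is $n^{-1/2}+n^{-4\beta/(4\beta+d)}$ \cite{BR,BM,KP,TLRV}, and efficient estimators exist once $\beta>d/4$ \cite{Laurent}. The parametric rate is attained for divergences above the same threshold \cite{KKPW}. The picture changes when the densities can be small. Over Lipschitz balls with $\beta\le2$, the entropy can be estimated only at rate $(n\log n)^{-\beta/(\beta+d)}+n^{-1/2}$ \cite{HJWW}, and related rates hold for the Kullback--Leibler divergence between densities with bounded second derivatives \cite{ZL}.

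Efficiency can be recovered if the derivatives of a density are measured relative to its height. This was shown for the entropy by Berrett, Samworth and Yuan \cite{BSY}, and for the general functional~\eqref{Eq:T} by Berrett and Samworth \cite{BS}, whose paper is our starting point. Their Theorem~2 states that a weighted nearest neighbour estimator satisfies
\begin{equation}\label{Eq:Eff}
\sup_{\phi}\sup_{(f,g)}\Bigl|\E\bigl\{(\hat T_{m,n}-T)^2\bigr\}-\frac{v_1}{m}-\frac{v_2}{n}\Bigr|=o\Bigl(\frac1m+\frac1n\Bigr),
\end{equation}
where $v_1,v_2$ are the variances of the influence functions, and their Theorem~14 gives the matching local asymptotic minimax bound. We call an estimator \emph{efficient} over a class if~\eqref{Eq:Eff} holds there. Their result requires $\beta>d/2$, which they improve to $\beta>d/4$ for $d\le3$. It also requires several moment and integrability conditions, and a number of derivatives of $\phi$ that diverges as the parameters approach the limits of their permitted range. We know of no later result that weakens these requirements for such classes. The recent root-$n$ consistent Kullback--Leibler estimator of Holzmann and Meister \cite{HM} imposes smoothness on $f/g$ alone, under conditions that are not directly comparable.

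Our first main result, Theorem~\ref{Thm:Main}, proves~\eqref{Eq:Eff} for $\beta>d/4$ in all dimensions and for all $\phi$ with three derivatives. A single integrability condition, with exponent $\lambda>1/2$, replaces the moment and integrability conditions of \cite{BS} and is implied by them. Our second contribution is the minimax exponent for all values of the parameters. Theorems~\ref{Thm:Rate} and~\ref{Thm:Lower} show that for the Kullback--Leibler and R\'enyi functionals it equals
\begin{equation}\label{Eq:Exponent}
\rho^*:=\min\Bigl\{\frac12,\ \frac{4\beta}{4\beta+d},\ \lambda\Bigr\},
\end{equation}
and that no estimator is efficient if $\beta\le d/4$ or $\lambda<1/2$.

Our estimator does not use nearest neighbours. On every dyadic cube that contains enough data, we compute an estimator that would be accurate if both densities were smooth and nearly constant there. We then pass from small cubes to large ones, allowing each cube to alter the total of its children by only a limited amount. The limit is not reached on cubes where the working assumption is correct, and the limits on all other cubes have a small sum. The result therefore behaves like the estimator that knows the largest cubes on which the assumption holds.

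The local estimators are assembled from known ideas. The quadratic correction is of the type used by Laurent \cite{Laurent}, the truncation of the cubic term follows \cite{KP,TLRV,RLTV}, and the use of medians to raise the confidence level goes back to \cite{NY}. Comparing estimators across scales is familiar from Lepski's method \cite{LMS}, as are upward passes through a dyadic tree \cite{Donoho}. What we add is the clipped recursion and its analysis, which carry the classical rates over to densities that are not bounded below.

Section~\ref{Sec:Main} defines the classes and the estimator and states the upper bounds. Section~\ref{Sec:Local} describes the behaviour on a single cube, and Section~\ref{Sec:Lower} gives the lower bound. All proofs are in the appendix, with auxiliary lemmas at the end.

The following notation is used throughout. We put $N:=m\wedge n$ and $p=(p_1,p_2):=(f,g)$, and write $P_1,P_2$ for the corresponding distributions. A \emph{cube} of level $j\in\{0,1,\dots\}$ is a set $2^{-j}(k+[0,1)^d)$ with $k\in\mathbb{Z}^d$, and its \emph{children} are the $2^d$ cubes of level $j+1$ inside it. For a cube $R$ of volume $|R|$, let
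\[
\bar p_R:=\bigl(P_1(R),P_2(R)\bigr)/|R|,\qquad \pi_R:=P_1(R)\wedge P_2(R).
\]
A function $h$ is identified with the measure $h(x)\,dx$. We write $B_x(r)$ for the closed Euclidean ball, $\|\cdot\|$ for the Euclidean norm of an array, $x^-:=\max(-x,0)$ and $[x]_\tau:=\max\{-\tau,\min(x,\tau)\}$. For $\mathbf i\in\{1,2\}^k$, we set $\partial_{\mathbf i}:=\partial_{i_1}\cdots\partial_{i_k}$.

\section{Main results}\label{Sec:Main}

We begin with the functionals. Fix $L\ge1$. An \emph{envelope} is a continuous function $W:(0,\infty)^2\to(0,\infty)$ such that $W(z')\le LW(z)$ whenever $z_1'/z_1$ and $z_2'/z_2$ lie in $[1/2,2]$. For $q\in\{2,3,4\}$, let $\Phi_q=\Phi_q(W,L)$ be the set of $\phi$ for which $F(u,v):=u\phi(u,v)$ has all partial derivatives of order at most $q$, with
\begin{equation}\label{Eq:Phi}
|z_{i_1}\cdots z_{i_k}\,\partial_{\mathbf i}F(z)|\le LW(z)\qquad\text{for } z\in(0,\infty)^2,\ \mathbf i\in\{1,2\}^k,\ 0\le k\le q.
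\end{equation}
Let $\psi_i:=\partial_iF(f,g)$ on $\X$ and $\psi_i:=0$ elsewhere. The variances in~\eqref{Eq:Eff} are $v_1:=\Var\psi_1(X_1)$ and $v_2:=\Var\psi_2(Y_1)$.

Smoothness is measured as in \cite{BS}. Let $\beta>0$ and $\underline\beta:=\lceil\beta\rceil-1$. When $f(x)>0$, let $M_{f,\beta}(x)$ be the infimum of those $M\ge1$ for which $f$ is $\underline\beta$ times differentiable on $B_x(1/M)$ and
\begin{equation}\label{Eq:M}
\|f^{(j)}(x)\|\le M^jf(x),\qquad \|f^{(\underline\beta)}(z)-f^{(\underline\beta)}(y)\|\le M^\beta f(x)\|z-y\|^{\beta-\underline\beta}
\end{equation}
for $1\le j\le\underline\beta$ and $y,z\in B_x(1/M)$. Here $\inf\emptyset=\infty$. Put $M_\beta:=M_{f,\beta}\vee M_{g,\beta}$ on $\X$.

For a cube with $\pi_R>0$, let $W_R:=|R|\,W(\bar p_R)$. We call $w:\X\to[0,\infty]$ a \emph{majorant} if $W_R\le\int_{R\cap\X}w$ for all such cubes. For $\lambda\in(0,1)$ and $C>0$, the class $\HH=\HH_d(W,\beta,\lambda,C)$ consists of the pairs of densities, both bounded by $C$, for which $M_\beta<\infty$ almost everywhere on $\X$ and some majorant satisfies
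\begin{equation}\label{Eq:Class}
\int_\X w(x)\Bigl\{\frac{M_\beta(x)^d}{f(x)\wedge g(x)}\Bigr\}^\lambda dx\le C.
\end{equation}
One may think of $w$ as the size of the integrand in~\eqref{Eq:T}. The reciprocal of the ratio in braces is, up to a constant, the smaller of the two probabilities of a neighbourhood of $x$ on which both densities are nearly constant. Thus~\eqref{Eq:Class} limits how much of $T$ comes from points where this neighbourhood is likely to contain few observations.

We now compare these classes with those of \cite{BS}. For $\xi=(\kappa_1,\kappa_2,\beta^*,L)$, their class $\Phi(\xi)$ requires the partial derivatives of $\phi$ with $j+l\le\beta^*$ to satisfy
\[
|u^jv^l\partial_1^j\partial_2^l\phi(u,v)|\le L\,W_\xi(u,v)/u,\qquad W_\xi(u,v):=u(u\wedge1)^{\kappa_1}(u\vee1)^L(v\wedge1)^{\kappa_2}(v\vee1)^L.
\]
By the product rule, $\Phi(\xi)\subseteq\Phi_3(W_\xi,L')$ for some $L'=L'(\xi)$ when $\beta^*\ge3$. For $\vartheta=(\alpha,\beta,\lambda_1,\lambda_2,C)$, members of their class $\mathcal F_{d,\vartheta}$ satisfy
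\begin{equation}\label{Eq:BS}
\|f\|_\infty\vee\|g\|_\infty\le C,\qquad \int_\X f\Bigl\{\Bigl(\frac{M_\beta^d}{f}\Bigr)^{\lambda_1}+\Bigl(\frac{M_\beta^d}{g}\Bigr)^{\lambda_2}\Bigr\}\le C,\qquad P_1(\X)=1,
\end{equation}
and in addition
\begin{equation}\label{Eq:BSextra}
\int\|x\|^\alpha f\le C,\qquad\int\|x\|^{1/C}g\le C,\qquad\int_\X f^{2+2\kappa_1-1/C}g^{2\kappa_2-1-1/C}\le C.
\end{equation}
The condition $P_1(\X)=1$ is implicit in \cite{BS}, and we take it as part of their definition: for $\phi\equiv1$ their estimator equals one, while $T=P_1(\X)$.

\begin{prop}\label{Prop:Inclusion}
Let $W$ be an envelope such that $W(u,v)/(u^{1-\kappa_1^-}v^{-\kappa_2^-})$ is bounded on $(0,C]^2$; for instance, $W=W_\xi$. Let $\zeta_0:=\kappa_1^-/\lambda_1+\kappa_2^-/\lambda_2$, and let $\lambda\in(0,1)$ satisfy $\lambda\le(\lambda_1\wedge\lambda_2)(1-\zeta_0)$. Then there is $C'$ such that every pair satisfying~\eqref{Eq:BS} belongs to $\HH_d(W,\beta,\lambda,C')$.
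\end{prop}

Our estimator depends on $\phi$, $W$, the order $q\in\{2,3,4\}$ and a tuning parameter $s>0$, which plays the role of $\beta/d$. It need only be defined for large $N$. Let $\ell$ be the least odd integer with $\ell\ge\log^2N$, and set
\[
b:=\Bigl\lfloor\frac N{5\ell}\Bigr\rfloor,\qquad\eta:=\frac{\ell^2}b,\qquad r:=\lceil sd\rceil-1,\qquad\gamma:=\min\Bigl\{\frac{4s}{4s+1},\frac{qs}{2s+1}\Bigr\}.
\]
From sample $i\in\{1,2\}$, take $3\ell+2$ disjoint blocks of size $b$. Denote their empirical distributions by $\PP_i^0$, $\PP_i^1$ and $\PP_i^{t,l}$, where $1\le t\le\ell$ and $1\le l\le3$. Let $\PP_i$ be the empirical distribution of the whole of sample $i$ apart from its first two blocks.

Call a cube $R$ \emph{active} if $\hat\pi_R:=\PP_1^0(R)\wedge\PP_2^0(R)\ge\eta$. Almost surely there are finitely many active cubes, and any cube containing an active cube is active. For an active cube, put
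\[
\nu:=b\hat\pi_R/\ell,\qquad J_0:=\nu^{1/(2s+1)},\qquad J_3:=\nu^{2/(4s+1)},\qquad J_1:=\nu\wedge J_3,\qquad J_2:=(J_1J_3)^{1/2}.
\]
For $0\le j\le3$, take the coarsest partition of $R$ into at least $J_j$ cubes of a common level. Let $\Pi_j$ be the orthogonal projection of $L^2(R)$ onto the functions that are polynomials of degree at most $r$ on each cell. Through its kernel, $\Pi_j$ also acts on finite signed measures, which we always restrict to $R$. Define
\[
\hat p_i:=\Pi_0\PP_i^1,\qquad\Delta_1:=\Pi_1,\quad\Delta_2:=\Pi_2-\Pi_1,\quad\Delta_3:=\Pi_3-\Pi_2,\quad\Delta_4:=I-\Pi_3.
\]
Let $\mathcal J_2:=\{1,2,3,4\}^2\setminus\{(4,4)\}$, and let $\mathcal J_3$ consist of the triples in $\{1,2,3,4\}^3$ whose two smallest entries have sum at most $4$. With $\hat p:=(\hat p_1,\hat p_2)$, the local estimator is
\begin{align}
\hat T_R&:=\int_RF(\hat p)+\sum_{i=1}^2\int_R\partial_iF(\hat p)\,d(\PP_i-\hat p_i)+\med_{1\le t\le\ell}U_t,\label{Eq:Local}\\
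U_t&:=\sum_{k=2}^{q-1}\frac1{k!}\sum_{\mathbf i\in\{1,2\}^k}\sum_{\mathbf j\in\mathcal J_k}\int_R\partial_{\mathbf i}F(\hat p)\prod_{l=1}^k\Delta_{j_l}\bigl(\PP_{i_l}^{t,l}-\hat p_{i_l}\bigr).\label{Eq:U}
\end{align}
At most one entry of $\mathbf j$ equals $4$, so at most one factor in each product is a measure and the others are bounded functions. We set $\hat T_R:=0$ if $R$ is inactive, or if $\inf_R\hat p_i\le0$ for some $i$.

The local estimators are combined from the smallest cubes upwards. Put $\tilde T_R:=0$ if $R$ is inactive. If $R$ is active, let $S_R$ be the sum of $\tilde T_{R'}$ over its children $R'$, and put
\begin{equation}\label{Eq:Recursion}
\tilde T_R:=S_R+\bigl[\hat T_R-S_R\bigr]_{\tau_R},\qquad\tau_R:=\hat W_R\Bigl(\frac\eta{\hat\pi_R}\Bigr)^\gamma\log N,
\end{equation}
where $\hat W_R:=|R|\,W\bigl(\PP_1^0(R)/|R|,\PP_2^0(R)/|R|\bigr)$. Finally, let $\tilde T$ be the sum of $\tilde T_R$ over the cubes of level zero, and define $\hat T_{m,n}:=[\tilde T]_N$.

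Our main theorem compares the error of this estimator with
\[
\Lambda_{m,n}:=\frac1m\sum_{j=1}^m\{\psi_1(X_j)-\E\psi_1(X_1)\}+\frac1n\sum_{j=1}^n\{\psi_2(Y_j)-\E\psi_2(Y_1)\}.
\]

\begin{thm}\label{Thm:Main}
Fix $d\in\mathbb N$, $\beta>d/4$, $\lambda\in(1/2,1)$, $C>0$, $L\ge1$ and an envelope $W$. Take $q=3$ and $s=1/4+1/\log\log N$. Then $v_1$ and $v_2$ are uniformly bounded over $\Phi_3\times\HH$ and, as $N\to\infty$,
\begin{equation}\label{Eq:Linear}
\sup_{\phi\in\Phi_3}\sup_{(f,g)\in\HH}\E\bigl\{(\hat T_{m,n}-T-\Lambda_{m,n})^2\bigr\}=O\Bigl(\frac1{N\log^2N}\Bigr).
\end{equation}
Consequently,
\[
\sup_{\phi\in\Phi_3}\sup_{(f,g)\in\HH}\Bigl|\E\bigl\{(\hat T_{m,n}-T)^2\bigr\}-\frac{v_1}m-\frac{v_2}n\Bigr|=O\Bigl(\frac1{N\log N}\Bigr).
\]
If $\beta>d/2$, the same conclusions hold over $\Phi_2$, with $q=2$ and $s=1/2+1/\log\log N$.
\end{thm}

The estimator here does not depend on $\beta$, $\lambda$ or $C$, and the ratio $m/n$ is unrestricted. Together with Proposition~\ref{Prop:Inclusion}, the theorem immediately gives the following.

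\begin{cor}\label{Cor:BS}
Suppose that
\[
\beta>d/4,\qquad\beta^*\ge3,\qquad(\lambda_1\wedge\lambda_2)(1-\zeta_0)>1/2.
\]
Then the estimator of Theorem~\ref{Thm:Main} with $q=3$ and $W=W_\xi$ satisfies~\eqref{Eq:Eff} over all $\phi\in\Phi(\xi)$ and all pairs satisfying~\eqref{Eq:BS}. In particular, it is efficient over $\mathcal F_{d,\vartheta}$.
\end{cor}

For comparison, Theorem~2 of \cite{BS} assumes~\eqref{Eq:BSextra}, that $\zeta:=\zeta_0+d(\kappa_1^-+\kappa_2^-)/\alpha<1/2$, and that
\begin{equation}\label{Eq:BScond}
\max\Bigl\{\frac d{2\beta},\ \frac d{2(2\wedge\beta)+d},\ \frac d{2(2\wedge\beta)\beta^*},\ \frac1{2(\lambda_1\wedge\lambda_2\wedge1)(1-\zeta)}\Bigr\}<1-\frac1{\beta^*}.
\end{equation}
Their Proposition~8 replaces the first term by $d/(4\beta)$ when $\beta\le1$. The last term in the maximum is at least $1/2$, so~\eqref{Eq:BScond} forces $\beta^*\ge3$. Either version of their hypotheses therefore implies those of Corollary~\ref{Cor:BS}.

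\begin{eg}\label{Ex:KL}
For the Kullback--Leibler divergence, take $W(u,v)=u\{1+|\log(u/v)|\}$. Proposition~\ref{Prop:Inclusion} applies with $\kappa_1^-=\kappa_2^->0$ arbitrarily small. We therefore have efficiency under~\eqref{Eq:BS} whenever $\beta>d/4$ and $\lambda_1\wedge\lambda_2>1/2$. For every $d\ge4$, this halves the smoothness required in \cite[Example~1]{BS}.
\end{eg}

\begin{eg}\label{Ex:Renyi}
For the R\'enyi functional of order $\kappa>0$, take $W(u,v)=u^\kappa v^{1-\kappa}$. Let $f$ and $g$ be Gaussian with a common covariance matrix $\Sigma$. Then $M_\beta(x)=O(1+\|x\|)$, and throughout the level-zero cube containing $x$ both densities are $\exp\{-x^\top\Sigma^{-1}x/2+O(1+\|x\|)\}$. Hence there is a majorant of the same form, and~\eqref{Eq:Class} holds for each $\lambda<1$ when $C$ is large. Theorem~\ref{Thm:Main} thus covers every order $\kappa$. For these densities~\eqref{Eq:BS} forces $\lambda_1,\lambda_2<1$, so the condition $\zeta<1/2$ of \cite{BS} requires $|\kappa-1|<1/2$. That excludes the Hellinger ($\kappa=1/2$) and $\chi^2$ ($\kappa=2$) cases.
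\end{eg}

\begin{eg}
For the same functional, let $f$ and $g$ be translates of a multivariate $t$ density with $\nu_0$ degrees of freedom. Now $M_\beta$ is bounded, a multiple of $f$ is a majorant, and any $\lambda<\nu_0/(\nu_0+d)$ is allowed. We have efficiency for every $\kappa$ once $\nu_0>d$. Condition~\eqref{Eq:BScond} requires $\nu_0(1-2|\kappa-1|)>d(1+4|\kappa-1|)$, which is $\nu_0>4d$ when $\kappa=3/4$.
\end{eg}

With the cubic correction included, the construction gives a rate for all $\beta$ and $\lambda$.

\begin{thm}\label{Thm:Rate}
Fix $d\in\mathbb N$, $\beta>0$, $\lambda\in(0,1)$, $C>0$, $L\ge1$ and an envelope $W$. Take $q=4$ and $s=\beta/d$. Then, as $N\to\infty$,
\[
\sup_{\phi\in\Phi_4}\sup_{(f,g)\in\HH}\bigl[\E\{(\hat T_{m,n}-T)^2\}\bigr]^{1/2}=O\bigl(N^{-1/2}+N^{-\min\{4\beta/(4\beta+d),\,\lambda\}}\log^8N\bigr).
\]
\end{thm}

The expansion~\eqref{Eq:Linear} also yields confidence intervals, by the standard device of batching. Let $B:=\lceil\log N\rceil$. Compute the estimator on $B$ disjoint pairs of subsamples, of sizes $\lfloor m/B\rfloor$ and $\lfloor n/B\rfloor$, obtaining $\hat T^{(1)},\dots,\hat T^{(B)}$ with mean $\bar T$. Put $\hat v:=B^{-2}\sum_{t=1}^B(\hat T^{(t)}-\bar T)^2$.

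\begin{thm}\label{Thm:CLT}
In the setting of Theorem~\ref{Thm:Main}, the laws of
\[
\frac{\hat T_{m,n}-T}{(v_1/m+v_2/n)^{1/2}}\qquad\text{and}\qquad\frac{\hat T_{m,n}-T}{\hat v^{1/2}}
\]
converge to the standard normal law in Kolmogorov distance, uniformly over those $\phi\in\Phi_q$ and $(f,g)\in\HH$ with $v_1\wedge v_2\ge1/C$.
\end{thm}

The additional third and fourth moment conditions in Theorems~3 and~5 of \cite{BS} are not needed here. The proofs of the results in this section also apply unchanged to one-sample functionals, on letting the index $i$ take only the value $1$. For example, the Shannon entropy can be estimated efficiently over the densities with $\|f\|_\infty\le C$ and $\int_{\{f>0\}} f(M_{f,\beta}^d/f)^\lambda\le C$, whenever $\beta>d/4$ and $\lambda>1/2$.

\section{Local bias and variance}\label{Sec:Local}

The local estimators are designed for cubes of the following kind. A cube $R$ is \emph{regular} if, for $i=1,2$,
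\begin{itemize}
\item $0<\sup_Rp_i\le2\inf_Rp_i$, and
\item on each cube $Q\subseteq R$, some polynomial of degree at most $r$ approximates $p_i$ uniformly to within $(|Q|/|R|)^s\inf_Rp_i$.
\end{itemize}
Other cubes are \emph{irregular}. Let $\MM$ be the family of maximal regular cubes, and call a cube \emph{heavy} if $\pi_R\ge2^{-d-4}\eta$. None of these notions depends on the data. Put $\sigma_R:=W_R(\eta/\pi_R)^\gamma$ when $\pi_R>0$, and for regular $R$ let
\[
T_R:=\int_RF(p),\qquad\Lambda_R:=\sum_{i=1}^2\int_R\psi_i\,d(\PP_i-P_i).
\]
Here and in the proofs of the upper bounds, we fix $s_0\in(0,\beta/d]$ and allow any $s\in[s_0,\beta/d]$. The constants in $\lesssim$ and $\asymp$, the constants $c>0$, and the meaning of ``$N$ large'' depend only on $d,\beta,\lambda,C,L$ and $s_0$.

\begin{prop}\label{Prop:Local}
Let $\phi\in\Phi_q$ and $(f,g)\in\HH$. For $N$ large, there is an event $\Omega$ of probability at least $1-N^{-4}$ on which the following hold.
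\begin{itemize}
\item[(i)] Every active cube has level less than $\lceil\log_2N\rceil$ and satisfies $\pi_R\ge\eta/8$ and $\tau_R\asymp\sigma_R\log N$.
\item[(ii)] Every heavy regular cube satisfies $|\hat T_R-T_R-\Lambda_R|\lesssim\sigma_R$.
\end{itemize}
\end{prop}

Both $T_R$ and $\Lambda_R$ are additive in $R$, so they cancel when a regular cube is compared with its children. This cancellation lets us clip at a level far below the standard deviation of $\hat T_R$ when $\gamma>1/2$, without changing the estimator on regular cubes. On irregular cubes we make no claim about $\hat T_R$, and use only that its effect is at most $\tau_R$. Condition~\eqref{Eq:Class} bounds the sum of $\sigma_R$ over the heavy irregular cubes of any one level by a multiple of $\eta^{\gamma\wedge\lambda}$, and only logarithmically many levels are involved.

\section{A minimax lower bound}\label{Sec:Lower}

We now take $\phi(u,v)=\varphi(v/u)$, where $\varphi$ is infinitely differentiable on $(0,\infty)$ and $\varphi^{(k)}(1)\ne0$ for all $k\ge2$. We also assume that the envelope satisfies $W(u,u)=u$. This covers Example~\ref{Ex:KL}, and Example~\ref{Ex:Renyi} for every $\kappa\ne1$.

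\begin{thm}\label{Thm:Lower}
Fix $d\in\mathbb N$, $\beta>0$ and $\lambda\in(0,1)$, let $C$ be sufficiently large, and let $m=n$.
\begin{itemize}
\item[(i)] For every $\epsilon>0$ there is $c>0$ such that, for all large $n$ and every estimator $T_n$,
\[
\sup_{(f,g)\in\HH}\E|T_n-T|\ge c\bigl(n^{-1/2}+n^{-4\beta/(4\beta+d)}+n^{-\lambda-\epsilon}\bigr).
\]
\item[(ii)] If $\beta\le d/4$ or $\lambda<1/2$, then every sequence of estimators satisfies
\[
\liminf_{n\to\infty}\ \sup_{(f,g)\in\HH:\,v_1+v_2<\infty}\bigl[n\E\{(T_n-T)^2\}-v_1-v_2\bigr]>0.
\]
\end{itemize}
Both statements remain true with $\mathcal F_{d,\vartheta}$ in place of $\HH$, for $\lambda_1=\lambda_2=\lambda$, any $\alpha>0$ and $\kappa_1+\kappa_2>-1/2$.
\end{thm}

For the Kullback--Leibler and R\'enyi functionals, Theorems~\ref{Thm:Rate} and~\ref{Thm:Lower} show that the minimax root mean squared error over $\HH$ is $n^{-\rho^*+o(1)}$, with $\rho^*$ as in~\eqref{Eq:Exponent}. For the Kullback--Leibler divergence, Proposition~\ref{Prop:Inclusion} shows that this is also the minimax rate over the classes $\mathcal F_{d,\vartheta}$ in Theorem~\ref{Thm:Lower}.

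Some questions remain. We have not determined whether efficiency is possible when $\lambda=1/2$ and $\beta>d/4$, nor the exact subpolynomial factors outside the parametric regime. Our results are asymptotic, and the logarithmic factors in the construction were chosen for ease of proof. Finally, we do not settle whether the simpler nearest neighbour estimator of \cite{BS} is itself efficient when $d\ge4$ and $d/4<\beta\le d/2$.

\appendix
\section{Proofs}

The arguments below use Lemmas~\ref{Lemma:Regular}--\ref{Lemma:Bernstein}, which are proved independently in Section~\ref{Sec:Aux}. For a random variable $Z$, we write $\|Z\|_2:=(\E Z^2)^{1/2}$.

\subsection{Proof of Proposition~\ref{Prop:Inclusion}}

In this proof, constants may depend on $W$ and on all parameters in the statement, and we take $s=\beta/d$. Put $A_i:=M_\beta^d/p_i$, which is finite almost everywhere on $\X$ by~\eqref{Eq:BS}. Let $R$ be a cube with $\pi_R>0$, let $x\in R\cap\X$ have $M_\beta(x)<\infty$, and let $Q_x$ be the cube in Lemma~\ref{Lemma:Regular}. If $R\subseteq Q_x$, then $\bar p_{R,i}\ge p_i(x)/2$. Otherwise $R\supseteq Q_x$, and $\bar p_{R,i}\ge P_i(Q_x)$ because $|R|\le1$. Since $M_\beta\ge1$, in both cases $\bar p_{R,i}\gtrsim1/A_i(x)$. As $P_1(\X)=1$, it follows that
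\[
W_R\lesssim P_1(R)\,\bar p_{R,1}^{\,-\kappa_1^-}\,\bar p_{R,2}^{\,-\kappa_2^-}\lesssim\int_{R\cap\X}fA_1^{\kappa_1^-}A_2^{\kappa_2^-}.
\]
A constant multiple of the last integrand is therefore a majorant. For $i=1,2$ we have $\zeta_0+\lambda/\lambda_i\le1$, so H\"older's inequality under $P_1$ and~\eqref{Eq:BS} give $\int_\X fA_1^{\kappa_1^-}A_2^{\kappa_2^-}A_i^\lambda\lesssim1$. Adding the two bounds proves~\eqref{Eq:Class}. \qed

\subsection{Proof of Proposition~\ref{Prop:Local} on the local estimators}

\emph{The first block.} Let $j^*:=\lceil\log_2N\rceil$, and note that $\eta\asymp N^{-1}\log^6N$. A cube of level at least $j^*$ has $\pi_R\le C/N$, so it is not heavy when $N$ is large. Each level contains $O(1/\eta)$ heavy cubes, so there are $O(N)$ in all. By Lemma~\ref{Lemma:Bernstein} with $\delta=1/2$, outside an event of probability $O(Ne^{-c\ell^2})$,
\begin{equation}\label{Eq:Counts}
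1/2\le\PP_i^0(R)/P_i(R)\le3/2\qquad\text{for all heavy $R$ and } i=1,2.
\end{equation}
If $P_i(R)<\eta/8$, then, since $b\eta=\ell^2$,
\[
\Pr\{\PP_i^0(R)\ge\eta\}\le\binom b{\ell^2}P_i(R)^{\ell^2}\le\Bigl\{\frac{eP_i(R)}\eta\Bigr\}^{\ell^2}\le\frac{eP_i(R)}\eta\,2^{1-\ell^2}.
\]
The numbers $P_i(R)$ sum to one over each level. Hence, outside an event of probability $O(N2^{-\ell^2})$, no cube of level at most $j^*$ with $\pi_R<\eta/8$ is active. In that case no cube of level $j^*$ is active, so neither is any cube of higher level. Active cubes are then heavy, and~\eqref{Eq:Counts} gives $\hat\pi_R\asymp\pi_R$ and $\hat W_R\asymp W_R$. This proves (i).

Now condition on first blocks for which these conclusions hold, and fix a heavy regular cube $R$. We show that the bound in (ii) fails with conditional probability $O(Ne^{-c\ell})$. Since $\ell\ge\log^2N$, a union bound then completes the proof.

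\medskip\noindent\emph{Inactive cubes.} If $R$ is inactive, then $\hat T_R=0$ and $\pi_R<2\eta$, so $W_R\lesssim\sigma_R$. Lemma~\ref{Lemma:Sums}(iii) gives $|T_R|\lesssim W_R$. Together with Lemma~\ref{Lemma:Bernstein} for $\delta=1$, it also gives $|\Lambda_R|\lesssim W_R$ outside an event of probability $O(e^{-c\ell^2})$.

\medskip\noindent\emph{Active cubes.} If $R$ is active, then $\ell\le\nu\le N$, $bP_i(R)\ge\ell\nu/2$ and $1/\nu\lesssim\eta/\pi_R$. It suffices to bound the error by a multiple of $W_R\nu^{-\gamma}$. With $\varepsilon:=J_0^{-s}$, the definitions give
\begin{equation}\label{Eq:J}
\begin{gathered}
1\le J_0\le J_1\le J_2\le J_3\le J_1^2,\qquad J_2^2=J_1J_3\le\nu J_3,\\
\varepsilon^2=J_0/\nu,\qquad J_3^{-2s}=J_3^{1/2}/\nu,\qquad\varepsilon^q\vee J_3^{-2s}=\nu^{-\gamma}.
\end{gathered}
\end{equation}

We first normalise. Map $R$ affinely onto $[0,1)^d$, divide $p_i$ and $\hat p_i$ by $\bar p_{R,i}$, and divide the empirical measures of sample $i$ by $P_i(R)$. Replace $F$ by $z\mapsto F(\bar p_{R,1}z_1,\bar p_{R,2}z_2)/W(\bar p_R)$. These operations divide each of $\hat T_R$, $T_R$ and $\Lambda_R$ by $W_R$. In the new units, $|R|=1$ and $1/2\le p_i\le2$. By~\eqref{Eq:Phi}, all derivatives of $F$ of order at most $q$ are $O(1)$ on $[1/4,4]^2$, so those of lower order are Lipschitz there.

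Let $\mathbb Q$ be any of the normalised measures $\PP_i^1$, $\PP_i^{t,l}$ or $\PP_i$. For a fixed bounded function $h$ on $R$,
\begin{equation}\label{Eq:Var}
\E\int h\,d\mathbb Q=\int hp_i,\qquad\Var\int h\,d\mathbb Q\le\frac2{\ell\nu}\int h^2p_i\lesssim\frac1\nu\int h^2.
\end{equation}
If $|h|\le\mathbf 1_Q$ for a cube $Q\subseteq R$, and $\delta\in(0,1]$, then Lemma~\ref{Lemma:Bernstein} gives
\begin{equation}\label{Eq:Bern}
\Pr\Bigl\{\Bigl|\int h\,d(\mathbb Q-p_i)\Bigr|>2\delta|Q|\Bigr\}\le2\exp\bigl(-\delta^2\ell\nu|Q|/16\bigr).
\end{equation}

The kernel of $\Pi_j$ is $K_j(x,y)=\sum_Q|Q|^{-1}\sum_a h_{Q,a}(x)h_{Q,a}(y)$. Here $Q$ runs over the cells, which have $|Q|\asymp1/J_j$, and the $h_{Q,a}$ are copies on $Q$ of a fixed orthonormal basis of the polynomials of degree at most $r$ on the unit cube. Thus $|h_{Q,a}|\lesssim\mathbf 1_Q$, and
\[
\int|K_j(x,y)|\,dy\lesssim1,\qquad\int K_j(x,y)^2\,dy\lesssim J_j.
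\]
Since $\Pi_j$ reproduces piecewise polynomials and $R$ is regular, $\|p_i-\Pi_jp_i\|_\infty\lesssim J_j^{-s}$.

Apply~\eqref{Eq:Bern} with $\delta=\varepsilon$ to a constant multiple of each of the $O(J_0)$ functions $h_{Q,a}$ in $K_0$. As $\varepsilon^2\nu|Q|\asymp1$, outside an event of probability $O(Ne^{-c\ell})$ we have $\|\hat p_i-\Pi_0p_i\|_\infty\lesssim\varepsilon$ for $i=1,2$. Condition also on second blocks for which this holds, and put $e_i:=p_i-\hat p_i$. The ranges of the $\Pi_j$ are nested, so each $\Delta_j$ is an orthogonal projection, and $\Delta_j\hat p_i=0$ for $j\ge2$. Therefore
\begin{equation}\label{Eq:Pieces}
\|e_i\|_\infty\lesssim\varepsilon,\qquad\|\Delta_je_i\|_\infty\lesssim J_{j-1}^{-s}\le\varepsilon\quad(1\le j\le4).
\end{equation}
Since $\varepsilon\le\ell^{-s_0/(2s_0+1)}$, the pilot $\hat p$ takes values in $[1/4,4]^2$ for $N$ large. Define
\[
\Gamma:=\sum_{k=2}^{q-1}\frac1{k!}\sum_{\mathbf i\in\{1,2\}^k}\int\partial_{\mathbf i}F(\hat p)\prod_{l=1}^ke_{i_l}.
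\]
By~\eqref{Eq:Local}, we have $\hat T_R-T_R-\Lambda_R=E_1+E_2+E_3$, where
\begin{gather*}
E_1:=\int F(\hat p)+\sum_i\int\partial_iF(\hat p)e_i+\Gamma-\int F(p),\\
E_2:=\sum_i\int\{\partial_iF(\hat p)-\partial_iF(p)\}\,d(\PP_i-p_i),\qquad E_3:=\med_tU_t-\Gamma.
\end{gather*}

\medskip\noindent\emph{To bound $E_1$:} Taylor's theorem and~\eqref{Eq:Pieces} give $|E_1|\lesssim\varepsilon^q$.

\medskip\noindent\emph{To bound $E_2$:} The integrands are $O(\varepsilon)$. By~\eqref{Eq:Bern} with $Q=R$ and $\delta=\nu^{-1/2}$, outside an event of probability $O(e^{-c\ell})$,
\[
|E_2|\lesssim\varepsilon\nu^{-1/2}=J_0^{1/2}/\nu\le J_3^{-2s}.
\]

\medskip\noindent\emph{To bound $E_3$:} Consider one integral in~\eqref{Eq:U}, and relabel its factors so that $j_1\le\dots\le j_k$. Write
\[
H:=\partial_{\mathbf i}F(\hat p),\qquad Z_l:=\Delta_{j_l}(\mathbb Q_l-\hat p_{i_l}),\qquad z_l:=\Delta_{j_l}e_{i_l},
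\]
where $\mathbb Q_1,\dots,\mathbb Q_k$ are the independent empirical measures involved. For $l<k$ we have $j_l\le3$, so $Z_l$ is a function with mean $z_l$. By~\eqref{Eq:Var}, \eqref{Eq:Pieces} and the kernel bounds,
\[
\sup_x\E\{Z_l(x)^2\}\lesssim\varepsilon^2+J_{j_l}/\nu\lesssim J_{j_l}/\nu\qquad(l<k).
\]
Put $V_l:=H\prod_{a<l}Z_a\prod_{a>l}z_a$, a bounded function that is independent of $\mathbb Q_l$. Telescoping, and using the symmetry of the kernels,
\[
\int H\prod_{l=1}^kZ_l-\int H\prod_{l=1}^kz_l=\sum_{l=1}^k\int(\Delta_{j_l}V_l)\,d(\mathbb Q_l-p_{i_l}).
\]
Each summand has mean zero. Since $\Delta_{j_l}$ is a contraction on $L^2(R)$, \eqref{Eq:Var} bounds the second moment of the $l$th summand by a multiple of
\[
\frac1\nu\,\E\int V_l^2\lesssim\frac{\varepsilon^{2(k-l)}}\nu\prod_{a<l}\frac{J_{j_a}}\nu\le\frac1\nu\prod_{a<k}\frac{J_{j_a}}\nu\le\frac{J_3}{\nu^2}=J_3^{-4s}.
\]
The last inequality is immediate for $k=2$. For $k=3$, the pair $(j_1,j_2)$ is one of $(1,1)$, $(1,2)$, $(1,3)$ and $(2,2)$, so $J_{j_1}J_{j_2}\le\nu J_3$ by~\eqref{Eq:J}. There are boundedly many terms in~\eqref{Eq:U}, so $\Var U_t\lesssim J_3^{-4s}$.

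Next, $\Delta_1+\dots+\Delta_4=I$, so $\Gamma-\E U_t$ is the sum of the terms $\frac1{k!}\int H\prod_lz_l$ with $\mathbf j\notin\mathcal J_k$. If two entries of $\mathbf j$ equal $4$, the term is $O(J_3^{-2s})$ by~\eqref{Eq:Pieces}. Otherwise $k=3$, $j_1\ge2$ and $j_3\ge j_2=3$, and the term is at most a multiple of
\[
J_1^{-s}J_2^{-2s}=J_1^{-2s}J_3^{-s}\le J_3^{-2s}.
\]
By Chebyshev's inequality, there is therefore a constant $A$ such that $|U_t-\Gamma|\le AJ_3^{-2s}$ with probability at least $3/4$. The $U_t$ are conditionally independent, so Hoeffding's inequality gives $|E_3|\le AJ_3^{-2s}$ outside an event of probability $e^{-\ell/8}$.

By~\eqref{Eq:J}, the three bounds have sum $O(\nu^{-\gamma})$, as required. They are combined by a union bound, so the dependence between $\PP_i$ and the $\PP_i^{t,l}$ plays no role. \qed

\subsection{Proofs of Theorems~\ref{Thm:Main} and~\ref{Thm:Rate} on the risk}

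Let $\MM^+$ be the set of heavy cubes in $\MM$, let $\Lambda^+:=\sum_{R\in\MM^+}\Lambda_R$, and put $\rho:=\gamma\wedge\lambda$. We first prove that, for $q\in\{2,3,4\}$, $s\in[s_0,\beta/d]$ and $N$ large,
\begin{equation}\label{Eq:Key}
\|\hat T_{m,n}-T-\Lambda^+\|_2\lesssim N^{-\rho}\log^8N.
\end{equation}

Work on the event $\Omega$ of Proposition~\ref{Prop:Local}. We claim that $\tilde T_R=\hat T_R$ for every regular cube. Both sides vanish if $R$ is inactive, which covers all sufficiently high levels. Arguing by induction from high levels to low, let $R$ be active and regular. Its children $R'$ are regular and satisfy $\bar p_{R',i}/\bar p_{R,i}\in[1/2,2]$. Hence $\pi_{R'}\ge2^{-d-1}\pi_R\ge2^{-d-4}\eta$, so they are heavy, and $\sigma_{R'}\lesssim\sigma_R$. The induction hypothesis gives $S_R=\sum_{R'}\hat T_{R'}$. Since $T_R$ and $\Lambda_R$ are additive,
\[
|\hat T_R-S_R|\le|\hat T_R-T_R-\Lambda_R|+\sum_{R'}|\hat T_{R'}-T_{R'}-\Lambda_{R'}|\lesssim\sigma_R.
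\]
For $N$ large this is smaller than $\tau_R\asymp\sigma_R\log N$, and the claim follows from~\eqref{Eq:Recursion}.

Put $D_Q:=\tilde T_Q-S_Q$ for active $Q$, and $D_Q:=0$ otherwise. Then $\tilde T_R=\sum_{Q\subseteq R}D_Q$ for every cube $R$. Each regular cube lies in exactly one member of $\MM$, and no irregular cube lies in any. Moreover, the members of $\MM\setminus\MM^+$ are inactive. The claim therefore gives
\[
\tilde T=\sum_{R\in\MM^+}\hat T_R+\sum_{Q\text{ active, irregular}}D_Q.
\]
We have $|D_Q|\le\tau_Q$, and Lemma~\ref{Lemma:Sums} gives $T=\sum_{R\in\MM}T_R$ with $|T_R|\lesssim W_R$. Hence
\[
|\tilde T-T-\Lambda^+|\lesssim\sum_{R\in\MM^+}\sigma_R+\sum_{R\in\MM\setminus\MM^+}W_R+\log N\sum_{Q\text{ active, irregular}}\sigma_Q.
\]
A heavy cube has $\eta/\pi_R\lesssim1$ and $\pi_R\le1$, so $\sigma_R\lesssim W_R(\eta/\pi_R)^\rho\le\eta^\rho W_R\pi_R^{-\lambda}$. A cube in $\MM\setminus\MM^+$ has $W_R\le\eta^\lambda W_R\pi_R^{-\lambda}$. Apply Lemma~\ref{Lemma:Sums}(ii) to $\MM$, and separately to the active irregular cubes of each of the $O(\log N)$ levels. This shows that, on $\Omega$,
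\[
|\tilde T-T-\Lambda^+|\lesssim\eta^\rho\log^2N\lesssim N^{-\rho}\log^8N.
\]
Lemma~\ref{Lemma:Sums} also gives the deterministic bounds $|T|\lesssim1$ and $|\Lambda^+|\lesssim\max_{R\in\MM^+}W_R/\pi_R\lesssim1/\eta=o(N)$. Thus $\hat T_{m,n}=\tilde T$ on $\Omega$ for $N$ large. Off $\Omega$ we have $|\hat T_{m,n}-T-\Lambda^+|\lesssim N$, which contributes $O(1/N)$ to the norm in~\eqref{Eq:Key}. This proves~\eqref{Eq:Key}.

\begin{proof}[Proof of Theorem~\ref{Thm:Rate}]
Take $s_0=s=\beta/d$, so that $\gamma=4\beta/(4\beta+d)$. By~\eqref{Eq:Moments} with $a=2$, Lemma~\ref{Lemma:Sums}(ii) and the fact that $\eta\ge1/N$,
\[
\|\Lambda^+\|_2\lesssim N^{-1/2}\sum_{R\in\MM^+}W_R\pi_R^{-1/2}\lesssim N^{-1/2}\eta^{-\max(1/2-\lambda,\,0)}\le N^{-\min(1/2,\,\lambda)}.
\]
Adding this to~\eqref{Eq:Key} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Take $s_0=1/4$. In both cases of the theorem, $s\in[s_0,\beta/d]$ for $N$ large. When $q=3$ we have $\gamma=4s/(4s+1)$, and when $q=2$ we have $\gamma=2s/(2s+1)$. In either case $\rho\ge1/2+c/\log\log N$ for $N$ large, so the right-hand side of~\eqref{Eq:Key} is $O(N^{-1/2}/\log N)$.

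Since $\lambda>1/2$, \eqref{Eq:Moments} and Lemma~\ref{Lemma:Sums}(ii) show that $\int\psi_i^2p_i\lesssim1$, so $v_1,v_2\lesssim1$. For $\Lambda:=\sum_i\int\psi_i\,d(\PP_i-P_i)$, the same bounds give
\[
\|\Lambda-\Lambda^+\|_2\lesssim N^{-1/2}\sum_{R\in\MM\setminus\MM^+}W_R\pi_R^{-1/2}\lesssim N^{-1/2}\eta^{\lambda-1/2}\lesssim\frac{N^{-1/2}}{\log N}.
\]
Finally,
\[
\|\Lambda-\Lambda_{m,n}\|_2^2=v_1\Bigl(\frac1{m-2b}-\frac1m\Bigr)+v_2\Bigl(\frac1{n-2b}-\frac1n\Bigr)\lesssim\frac b{N^2}\lesssim\frac1{N\log^2N}.
\]
This proves~\eqref{Eq:Linear}. The risk expansion follows by the Cauchy--Schwarz inequality, because $\E\Lambda_{m,n}^2=v_1/m+v_2/n\lesssim1/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:CLT} on asymptotic normality}

It suffices to prove convergence in distribution along an arbitrary sequence of admissible $(m,n,\phi,f,g)$ with $N\to\infty$. Let $a:=1/(1-\lambda)>2$ and $v:=v_1/m+v_2/n\ge1/(CN)$. By~\eqref{Eq:Moments} and Lemma~\ref{Lemma:Sums}(ii), $\int|\psi_i|^ap_i\lesssim1$. The Lyapunov ratio of order $a$ for $\Lambda_{m,n}$ is thus $O(N^{1-a/2})$, and the first assertion follows from Lyapunov's theorem and~\eqref{Eq:Linear}.

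Let $v':=v_1/\lfloor m/B\rfloor+v_2/\lfloor n/B\rfloor$, so that $v'/(Bv)\to1$. Applying~\eqref{Eq:Linear} to each batch, we can write $(\hat T^{(t)}-T)/\sqrt{v'}=G_t+G_t'$. Here $\max_t\E(G_t')^2\to0$, while the $G_t$ are independent and identically distributed with mean zero and variance one. The Marcinkiewicz--Zygmund inequality gives $\E|G_t|^a\lesssim1$. By the weak law of large numbers for uniformly integrable arrays, $B^{-1}\sum_tG_t\to0$ and $B^{-1}\sum_tG_t^2\to1$ in probability. Also $B^{-1}\sum_t(G_t')^2\to0$ in probability. Hence $B\hat v/v'\to1$ and $\hat v/v\to1$ in probability, which gives the second assertion. \qed

\subsection{Proof of Theorem~\ref{Thm:Lower} on the minimax lower bound}

We use the method of two fuzzy hypotheses \cite[Section~2.7.4]{Tsybakov} in the following form. Suppose that two priors give probability at least $9/10$ to the events $|T-t_0|\le\Delta/4$ and $|T-t_1|\le\Delta/4$ respectively, where $\Delta:=|t_0-t_1|>0$. Suppose also that the resulting laws of the data are within $1/2$ in total variation. The test that selects whichever of $t_0,t_1$ is nearer to $T_n$ has error probabilities with sum at least $1/2$. So under one of the priors, $|T_n-T|\ge\Delta/4$ with probability at least $3/20$, and the largest value of $\E|T_n-T|$ over the supports of the priors is at least $3\Delta/80$.

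\medskip\noindent\emph{The densities.} Let $V\ge0$ be infinitely differentiable, with $V=0$ on $[0,1]^d$ and $V(x)=\|x\|$ for large $\|x\|$. Put $f:=\mu e^{-V}$, where $\mu\in(0,1)$ is the normalising constant. Fix a non-zero, infinitely differentiable function $\omega$ with compact support in $(0,1)^d$, such that $|\omega|\le1$ and $\int\omega=0$.

Let $a\in(0,1]$, and let $K$ be the $d$th power of a positive integer. Divide $D:=[0,a^{1/d})^d$ into $K$ congruent cells of side $h:=(a/K)^{1/d}$, and let $\omega_j$ be the copy of $\omega$ on the $j$th cell. For $\theta\in[-1/2,1/2]^K$, define the density $g_\theta:=f(1+\sum_j\theta_j\omega_j)$. Then
\[
T(f,g_\theta)=\varphi(1)+\frac{\mu a}K\sum_{j=1}^KH(\theta_j),\qquad H(t):=\int_{[0,1]^d}\{\varphi(1+t\omega)-\varphi(1)\}.
\]
We have $H(0)=H'(0)=0$, and $H^{(k)}(0)=\varphi^{(k)}(1)\int\omega^k\ne0$ for even $k\ge2$. The law of the first sample does not depend on $\theta$.

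We claim that
\begin{equation}\label{Eq:Member}
\int f^{1-\lambda}M_\beta^{d\lambda}\lesssim1
\end{equation}
for the pair $(f,g_\theta)$, with a constant that does not depend on $a$, $K$ or $\theta$, in each of two cases:
\[
\text{(I)}\quad a=1\text{ and }\|\theta\|_\infty\le h^\beta;\qquad\qquad\text{(II)}\quad a^{1-\lambda}K^\lambda\le1.
\]
All derivatives of $V$ of positive order are bounded. So for each $j$, $\|f^{(j)}(y)\|\lesssim f(x)$ when $\|y-x\|\le1$, and hence $M_{f,\beta}\lesssim1$. The function $g_\theta-f$ is supported in $D$, and its derivatives of order $j$ are $O(\|\theta\|_\infty h^{-j})$. Its derivatives of order $\underline\beta$ therefore have $(\beta-\underline\beta)$-H\"older seminorm $O(\|\theta\|_\infty h^{-\beta})$. Also, $g_\theta\asymp1$ within distance one of $D$. In case (I), these facts give $M_\beta\lesssim1$, and~\eqref{Eq:Member} follows. In general they give $M_\beta\lesssim1/h$. If $\|x\|>2\sqrt d\,a^{1/d}$, then $B_x(\|x\|/2)$ is disjoint from $D$, so $M_\beta(x)\lesssim1\vee\|x\|^{-1}$. Since $\lambda<1$, the integral in~\eqref{Eq:Member} is $O(ah^{-d\lambda}+1)=O(a^{1-\lambda}K^\lambda+1)$, which settles case (II).

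As $g_\theta/f\in[1/2,3/2]$ and $W(u,u)=u$, the function $Lf$ is a majorant. Thus~\eqref{Eq:Member} places $(f,g_\theta)$ in $\HH$ for large $C$. It also gives~\eqref{Eq:BS} with $\lambda_1=\lambda_2=\lambda$. The exponential tails of $f$ give~\eqref{Eq:BSextra} for large $C$ when $\kappa_1+\kappa_2>-1/2$. So the pairs used below belong to both classes in the theorem.

\medskip\noindent\emph{The term $n^{-1/2}$.} Take $a=K=1$, so that (II) holds, and choose $t\in(0,1/2)$ with $H'(t)\ne0$. Use point masses at $t$ and $t+n^{-1/2}/2$. The $\chi^2$-divergence between the two densities is at most $1/(2n)$, so the Kullback--Leibler divergence between the laws of the data is at most $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Here $\Delta\asymp n^{-1/2}$.

\medskip\noindent\emph{The term $n^{-4\beta/(4\beta+d)}$.} This is the construction of \cite{BM}. Take $a=1$, let $K$ be the least $d$th power with $K\ge n^{2d/(4\beta+d)}$, and put $\delta:=h^\beta/2$. The first prior is the point mass at $\theta=0$ and the second is uniform on $\{-\delta,\delta\}^K$, so (I) holds. Under the second prior, $T-\varphi(1)=\mu H''(0)\delta^2/2+O(\delta^3)$. We may therefore take $\Delta\asymp\delta^2\asymp n^{-4\beta/(4\beta+d)}$. For independent draws $\theta,\theta'$ from this prior, the $\chi^2$-divergence between the laws of the data satisfies
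\[
1+\chi^2=\E\Bigl(1+\frac{\mu\int\omega^2}K\sum_j\theta_j\theta_j'\Bigr)^n\le\cosh^K\Bigl(\frac{n\delta^2}K\Bigr)\le\exp\Bigl(\frac{n^2\delta^4}{2K}\Bigr)\le e^{1/32}.
\]
The total variation distance is thus less than $1/2$.

\medskip\noindent\emph{The term $n^{-\lambda-\epsilon}$.} We use priors with matching moments, an idea from \cite{LNS} that is applied to entropies and divergences in \cite{WY,HJWW,ZL}. Put $\varrho:=n^{-1-\epsilon}$ and $a:=\varrho^\lambda$, and let $K$ be the largest $d$th power not exceeding $\varrho^{\lambda-1}$. Then (II) holds, $K\to\infty$ and $a/K\asymp\varrho$. Fix an even integer $k$ with $k\epsilon>1+\epsilon$. As $t\downarrow0$,
\[
\sum_{i=0}^k(-1)^i\binom kiH(it)=t^k\{H^{(k)}(0)+o(1)\},
\]
so we can fix $t\in(0,1/(2k)]$ for which this sum is non-zero. Under each prior, let the $\theta_j$ be independent, taking the value $it$ with probability $2^{1-k}\binom ki$. Here $i$ ranges over the even members of $\{0,\dots,k\}$ for the first prior, and over the odd members for the second. The prior means of $T$ differ by a non-zero constant multiple of $a$, and the prior variances are $O(a^2/K)=o(a^2)$. We may therefore take $\Delta\asymp a\ge n^{-\lambda-\epsilon}$.

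The two laws of $\theta_j$ have the same moments up to order $k-1$. The joint density of $Y_1,\dots,Y_n$ is a polynomial in $\theta$, whose degree in $\theta_j$ is at most the number of observations in the $j$th cell. The two mixture densities therefore agree wherever every cell contains fewer than $k$ observations. Each cell has probability $\mu a/K$ under every $g_\theta$, so the total variation distance is at most $K(n\mu a/K)^k=O(n^{1+\epsilon-k\epsilon})=o(1)$. This completes the proof of (i).

\medskip
For (ii), note that $\psi_1=\varphi(g/f)-(g/f)\varphi'(g/f)$ and $\psi_2=\varphi'(g/f)$. So $v_1+v_2$ is bounded over all the pairs above. If $\lambda<1/2$, choose $\epsilon<1/2-\lambda$ in the third construction; then $n$ times the maximal mean squared error tends to infinity. If $\beta\le d/4$, the second construction gives a maximal mean squared error of at least $c/n$. In that construction $g_\theta/f\to1$ uniformly, so $v_1+v_2\to0$ uniformly over the supports of the priors. This proves (ii). \qed

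\subsection{Auxiliary lemmas}\label{Sec:Aux}

\begin{lemma}\label{Lemma:Regular}
Let $0<s\le\beta/d$. Every cube contained in a regular cube is regular. Moreover, each $x\in\X$ with $M_\beta(x)<\infty$ lies in a regular cube $Q_x$ such that $P_i(Q_x)\ge c\,p_i(x)/M_\beta(x)^d$ for $i=1,2$, where $c=c(d,\beta)>0$.
\end{lemma}

\begin{proof}
The first statement is immediate from the definition. For the second, constants depend only on $d$ and $\beta$. The conditions~\eqref{Eq:M} weaken as $M$ increases, so they hold for both densities with $M:=2M_\beta(x)$. They give $\|p_i^{(\underline\beta)}\|\le2p_i(x)M^{\underline\beta}$ on $B_x(1/M)$. By the mean value theorem and downward induction, $\|p_i^{(j)}\|\lesssim p_i(x)M^j$ on this ball for $0\le j\le\underline\beta$.

Let $c_0\in(0,d^{-1/2}]$, and let $Q_x$ be the cube containing $x$ whose side $h$ lies in $(c_0/(2M),c_0/M]$. Then $Q_x\subseteq B_x(1/M)$, and $|p_i(y)/p_i(x)-1|\lesssim c_0^{\beta\wedge1}$ for $y\in Q_x$. Put $\beta':=\beta\wedge(r+1)$, and note that $r\le\underline\beta$, $\beta'\ge sd$ and $\beta'\ge\beta\wedge1$. On a cube $Q\subseteq Q_x$ of side $h'$, the Taylor polynomial of $p_i$ of degree $r$ about the centre of $Q$ has error at most a multiple of
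\[
p_i(x)(Mh')^{\beta'}\le p_i(x)\,c_0^{\beta\wedge1}(h'/h)^{sd}=p_i(x)\,c_0^{\beta\wedge1}\bigl(|Q|/|Q_x|\bigr)^s.
\]
Hence $Q_x$ is regular if $c_0=c_0(d,\beta)$ is small enough, and then $P_i(Q_x)\ge p_i(x)h^d/2$.
\end{proof}

\begin{lemma}\label{Lemma:Sums}
Let $0<s\le\beta/d$, $\phi\in\Phi_q$ and $(f,g)\in\HH$.
\begin{itemize}
\item[(i)] The cubes in $\MM$ partition $\X$ up to a null set.
\item[(ii)] Let $\mathcal D$ be a family of disjoint cubes with $\pi_R>0$, each either irregular or in $\MM$. Then $\sum_{R\in\mathcal D}W_R\le\sum_{R\in\mathcal D}W_R\pi_R^{-\lambda}\lesssim1$.
\item[(iii)] If $R$ is regular, then $\int_R|F(p)|\lesssim W_R$ and $\sup_R|\psi_i|\lesssim W_R/P_i(R)$. For $a\ge1$ and $\mathcal D\subseteq\MM$,
\begin{equation}\label{Eq:Moments}
\Bigl(\sum_{R\in\mathcal D}\int_R|\psi_i|^ap_i\Bigr)^{1/a}\lesssim\sum_{R\in\mathcal D}W_R\,\pi_R^{-(1-1/a)}.
\end{equation}
\end{itemize}
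\end{lemma}

\begin{proof}
(i) Any two cubes are nested or disjoint, and each cube lies in only finitely many others. Regular cubes lie in $\X$, and by Lemma~\ref{Lemma:Regular} they cover almost all of it.

(ii) Let $R\in\mathcal D$, and let $x\in R\cap\X$ have $M_\beta(x)<\infty$. The cube $R$ is not strictly contained in any regular cube, so $Q_x\subseteq R$. Hence $\pi_R\gtrsim(f\wedge g)(x)/M_\beta(x)^d$ for almost every $x\in R\cap\X$, and
\[
W_R\pi_R^{-\lambda}\le\int_{R\cap\X}w\,\pi_R^{-\lambda}\lesssim\int_{R\cap\X}w\Bigl(\frac{M_\beta^d}{f\wedge g}\Bigr)^\lambda.
\]
Now sum over $R$, and use~\eqref{Eq:Class} and $\pi_R\le1$.

(iii) On $R$ we have $p_i/\bar p_{R,i}\in[1/2,2]$, so $W(p)\le LW(\bar p_R)$. The first two bounds then follow from~\eqref{Eq:Phi}. The second of them gives $(\int_R|\psi_i|^ap_i)^{1/a}\lesssim W_RP_i(R)^{-(1-1/a)}$. Since $P_i(R)\ge\pi_R$, Minkowski's inequality yields~\eqref{Eq:Moments}.
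\end{proof}

\begin{lemma}\label{Lemma:Bernstein}
Let $\mathbb Q$ be the empirical distribution of at least $b$ independent observations from $P$. If $|h|\le\mathbf 1_A$ and $\delta\in(0,1]$, then
\[
\Pr\Bigl\{\Bigl|\int h\,d(\mathbb Q-P)\Bigr|>\delta P(A)\Bigr\}\le2\exp\{-b\delta^2P(A)/4\}.
\]
\end{lemma}

\begin{proof}
The centred summands are bounded by $2$ and have variance at most $P(A)$. Bernstein's inequality bounds the probability by $2\exp\{-b\delta^2P(A)/(2+4\delta/3)\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} Berrett, T. B. and Samworth, R. J. (2023). Efficient functional estimation and the super-oracle phenomenon. \emph{Ann. Statist.} \textbf{51}, 668--690. arXiv:1904.09347.
\bibitem{BSY} Berrett, T. B., Samworth, R. J. and Yuan, M. (2019). Efficient multivariate entropy estimation via $k$-nearest neighbour distances. \emph{Ann. Statist.} \textbf{47}, 288--318.
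\bibitem{BR} Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a A} \textbf{50}, 381--393.
\bibitem{BM} Birg\'e, L. and Massart, P. (1995). Estimation of integral functionals of a density. \emph{Ann. Statist.} \textbf{23}, 11--29.
\bibitem{Donoho} Donoho, D. L. (1997). CART and best-ortho-basis: a connection. \emph{Ann. Statist.} \textbf{25}, 1870--1911.
\bibitem{HJWW} Han, Y., Jiao, J., Weissman, T. and Wu, Y. (2020). Optimal rates of entropy estimation over Lipschitz balls. \emph{Ann. Statist.} \textbf{48}, 3228--3250.
\bibitem{HM} Holzmann, H. and Meister, A. (2026). Local polynomial density ratio estimation. arXiv:2609.38412.
\bibitem{KP} Kerkyacharian, G. and Picard, D. (1996). Estimating nonquadratic functionals of a density using Haar wavelets. \emph{Ann. Statist.} \textbf{24}, 485--507.
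\bibitem{KKPW} Krishnamurthy, A., Kandasamy, K., P\'oczos, B. and Wasserman, L. (2014). Nonparametric estimation of R\'enyi divergence and friends. \emph{Proc. ICML}. arXiv:1402.2966.
\bibitem{Laurent} Laurent, B. (1996). Efficient estimation of integral functionals of a density. \emph{Ann. Statist.} \textbf{24}, 659--681.
\bibitem{LMS} Lepski, O. V., Mammen, E. and Spokoiny, V. G. (1997). Optimal spatial adaptation to inhomogeneous smoothness: an approach based on kernel estimates with variable bandwidth selectors. \emph{Ann. Statist.} \textbf{25}, 929--947.
\bibitem{LNS} Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} \textbf{113}, 221--253.
\bibitem{NY} Nemirovsky, A. S. and Yudin, D. B. (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.
\bibitem{RLTV} Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.
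\bibitem{TLRV} Tchetgen, E., Li, L., Robins, J. and van der Vaart, A. (2008). Minimax estimation of the integral of a power of a density. \emph{Statist. Probab. Lett.} \textbf{78}, 3307--3311.
\bibitem{Tsybakov} Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem{WY} Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory} \textbf{62}, 3702--3720.
\bibitem{ZL} Zhao, P. and Lai, L. (2020). Minimax optimal estimation of KL divergence for continuous distributions. arXiv:2002.11599.
\end{thebibliography}

\end{document}
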